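\documentclass{article}
\usepackage{bm,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\E{{\rm E}}
\def\Var{{\rm Var}}
\def\T{{\sf T}}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\allowdisplaybreaks
\makeatletter
\renewcommand\@biblabel[1]{}
\makeatother
\begin{document}

\title{Parrondo's paradox for arbitrary sequences of games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two fair games can become a winning game when they are played in turn. We determine exactly which periodic patterns have this effect in the two classical models of Parrondo's paradox. Let game $A$ be the toss of a fair coin, and let game $B$ be any fair game whose coin is selected either by the player's capital modulo 3 or by the last two results. We prove that, for every pattern containing both games, the mean profit has the sign of the unweighted average of the biases of the coins of game $B$. The only exception is strict alternation in the capital-dependent model. A special case is a conjecture of Ethier and Lee (2009). We also find the order of magnitude of the expected profit along every sequence of games, periodic or not, and we prove that $ABABB$ is the unique best pattern for every fair capital-dependent game that shows the effect.
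\end{abstract}

\section{Introduction}

Parrondo's games are played with coins for a stake of one unit, which is won on heads and lost on tails. Game $A$ uses a fair coin. In game $B$ the coin depends on the state of the player. In state $i$ it shows heads with probability $p_i\in(0,1)$ and tails with probability $q_i:=1-p_i$. In the \textit{capital-dependent} model the state is the player's capital modulo 3, and the original parameters are
\begin{equation}\label{orig-cap}
p_0=\frac1{10},\qquad p_1=p_2=\frac34.
\end{equation}
In the \textit{history-dependent} model of Parrondo, Harmer, and Abbott (2000), the states $0,1,2,3$ record that the last two results were loss-loss, loss-win, win-loss, win-win, and the original parameters are
\begin{equation}\label{orig-hist}
p_0=\frac9{10},\qquad p_1=p_2=\frac14,\qquad p_3=\frac7{10}.
\end{equation}

A \textit{pattern} is a finite word $W$ in the letters $A$ and $B$, played over and over. Two patterns are \textit{equivalent} if the infinite sequences that they generate differ by a shift. If $S_n$ is the profit from the first $n$ plays, then $S_n/n$ converges a.s.\ to a constant $\mu_W$. We call game $B$ \textit{fair} if $\mu_B=0$. Both (\ref{orig-cap}) and (\ref{orig-hist}) define fair games, and yet $\mu_{ABB}>0$ in both cases. If a small $\eps>0$ is subtracted from every probability of heads, then $A$ and $B$ lose while $ABB$ still wins. This is Parrondo's paradox; see Harmer and Abbott (2002) for a review.

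Which patterns win? Ethier and Lee (2009) studied the patterns $A^rB^s$, $r,s\ge1$, for fair games with $p_1=p_2$. In the capital-dependent model these games are
\begin{equation}\label{rho}
p_0=\frac{\rho^2}{1+\rho^2},\qquad p_1=p_2=\frac1{1+\rho}\qquad(\rho>0).
\end{equation}
Their Theorem 7 states that $\mu_{A^rB^s}$ has the sign of $1-\rho$, except that $\mu_{AB}=0$, as Pyke (2003) had observed. In the history-dependent model the games are
\begin{equation}\label{kappa}
p_0=\frac1{1+\kappa},\quad p_1=p_2=\frac\lambda{1+\lambda},\quad p_3=1-\frac\lambda{1+\kappa}\qquad(\kappa>0,\ 0<\lambda<1+\kappa).
\end{equation}
They conjectured that $\mu_{A^rB^s}$ always has the sign of $(\lambda-\kappa)(1-\lambda)$. They proved this when the product vanishes and, with a computer, for 2123 other pairs $(\kappa,\lambda)$. We know of no later progress on this conjecture. (The conjecture of the same authors that was proved by Liang and Chen (2023) concerns slot machines.)

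Work on the sign and size of $\mu_W$ for general patterns has been mainly numerical or perturbative. Dinis (2008) found, by backward induction on a grid, that $ABABB$ is the best pattern for (\ref{orig-cap}). Luck (2019) considered arbitrary sequences in both models, with emphasis on weak-contrast limits. For (\ref{rho}) he obtained the leading term of every $\mu_W$ as $\rho\to1$, and he reported that $ABABB$ is best throughout that family.

Here we treat all patterns and all fair games, without assuming $p_1=p_2$. The answer depends on one number, the average bias
$$
\Delta:=\frac1{|\Sigma|}\sum_{i\in\Sigma}(p_i-q_i),
$$
where $\Sigma$ is the set of states. We prove the following \textit{sign rule}, in which a sign may be positive, zero, or negative.
\begin{quote}
\textit{If game $B$ is fair and $W$ contains both letters, then $\mu_W$ has the sign of $\Delta$, unless the model is capital-dependent and $W$ is equivalent to $AB$.}
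\end{quote}
For (\ref{rho}) and (\ref{kappa}) we have, respectively,
\begin{equation}\label{Delta-special}
\Delta=\frac{(1-\rho)^3}{3(1+\rho)(1+\rho^2)}\qquad\text{and}\qquad
\Delta=\frac{(\lambda-\kappa)(1-\lambda)}{2(1+\kappa)(1+\lambda)},
\end{equation}
so the rule contains both the theorem and the conjecture of Ethier and Lee.

Section 2 records limit theorems that reduce the study of any sequence of games to that of $\E[S_n]$. Section 3 proves the sign rule for capital-dependent games by showing that $\E[S_n]/\Delta$ is comparable to the number of runs of length at least two among the first $n$ games. Section 4 proves it for history-dependent games, where $\E[S_n]/\Delta$ is comparable to the number of runs of game $B$. Section 5 gives sharp upper bounds: $ABABB$ is the unique best pattern for every fair capital-dependent game with $\Delta>0$, and $AB$ is the unique best pattern for (\ref{orig-hist}). Section 6 shows that the sign rule fails for a memory of three results and for the moduli 4 and 5. All of the algebra can be checked by hand.

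\section{Arbitrary sequences of games}

In the two models, game $B$ has the respective transition matrices
$$
\bm P=\begin{pmatrix}0&p_0&q_0\\ q_1&0&p_1\\ p_2&q_2&0\end{pmatrix}
\qquad\text{and}\qquad
\bm P=\begin{pmatrix}q_0&p_0&0&0\\ 0&0&q_1&p_1\\ q_2&p_2&0&0\\ 0&0&q_3&p_3\end{pmatrix}.
$$
Game $A$ is the case in which every $p_i$ is $\frac12$. Let the row vectors $\bm\pi$ and $\bm u$ be the stationary distribution of $\bm P$ and the uniform distribution. Let $\bm1$ be the column vector of 1s, and let $\bm\zeta$ be the column vector with entries $\zeta_i:=p_i-q_i$. Then $\Delta=\bm u\bm\zeta$ and $\mu_B=\bm\pi\bm\zeta$. The formulas for $\bm\pi$ in Sections 3 and 4 of Ethier and Lee (2009) give
\begin{equation}\label{muB}
\mu_B=\frac{3(p_0p_1p_2-q_0q_1q_2)}{2+p_0p_1p_2+q_0q_1q_2}
\qquad\text{and}\qquad
\mu_B=\frac{p_0p_1-q_2q_3}{p_0p_1+2p_0q_3+q_2q_3}.
\end{equation}
Thus fairness means $p_0p_1p_2=q_0q_1q_2$ in the first model and $p_0p_1=q_2q_3$ in the second.

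Fix any sequence $C_1,C_2,\ldots\in\{A,B\}$. Let $X_n$ be the state after play $n$, let $\xi_n=\pm1$ be the result of that play, and put $S_n:=\xi_1+\cdots+\xi_n$. For the rest of this section the games need not be fair. We assume only that every coin tossed has its probability of heads in $[\eta,1-\eta]$, where $\eta>0$.

In two plays the chain can pass from any state to any state, with probability at least $\eta^2$. A product of $j$ transition matrices therefore multiplies the oscillation (maximum minus minimum) of a function by at most $(1-\eta^2)^{\lfloor j/2\rfloor}$. Summing over $j$, we see that $V_{k,n}(i):=\E[S_n-S_k\mid X_k=i]$ satisfies
\begin{equation}\label{osc}
\max_i V_{k,n}(i)-\min_i V_{k,n}(i)\le K_0:=4/\eta^2,\qquad 0\le k\le n.
\end{equation}
This leads to the following theorem. Its arguments are standard, and central limit theorems of this kind go back to Dobrushin (1956).

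\begin{theorem}\label{limit}
The following hold for every sequence of games and every distribution of $X_0$.

{\rm(a)} Changing the distribution of $X_0$ changes $\E[S_n]$ by at most $K_0$. Changing each probability of heads by at most $\eps$, within $[\eta,1-\eta]$, changes $\E[S_n]$ by at most $(2+K_0)\eps n$.

{\rm(b)} $S_n-\E[S_n]=O(\sqrt{n\log n}\,)$ a.s.

{\rm(c)} $\Var(S_n)\ge4\eta^{12}\lfloor n/6\rfloor$, and $(S_n-\E[S_n])/\sqrt{\Var(S_n)}\to_d N(0,1)$.
\end{theorem}

\begin{remark}
For a pattern $W$, the distribution of $X_n$ converges along multiples of the period. Hence $\mu_W:=\lim_n\E[S_n]/n$ exists, it does not depend on $X_0$, and $S_n/n\to\mu_W$ a.s. This strong law is in Ethier and Lee (2009, 2019).
\end{remark}

\begin{proof}
The first assertion of (a) is (\ref{osc}) with $k=0$. Also by (\ref{osc}), whether toss $k$ shows heads or tails alters the conditional mean of $S_n$ by at most $2+K_0$. The second assertion follows by changing the coins one play at a time.

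The variables $d_k:=\xi_k+V_{k,n}(X_k)-V_{k-1,n}(X_{k-1})$, $1\le k\le n$, are martingale differences bounded by $2+K_0$. Their sum is $S_n-V_{0,n}(X_0)$, which is within $K_0$ of $S_n-\E[S_n]$. Azuma's inequality and the Borel--Cantelli lemma give (b).

Given $X_0,X_6,X_{12},\ldots$, the profits from successive blocks of six plays are independent. Each of them has at least two possible values, and each possible value has conditional probability at least $\eta^6$. This gives the bound on the variance. Next, $d_k$ is a bounded function of $(X_{k-1},X_k)$, so the covariances of the $d_k^2$ decay geometrically and $\Var(\sum_k d_k^2)=O(n)$. Since $\E[\sum_kd_k^2]=\Var(S_n)+O(1)$, we obtain $\sum_kd_k^2/\Var(S_n)\to1$ in probability. Finally, if the entries of a martingale difference array tend uniformly to 0 and the row sums of their squares tend to 1 in probability, then the row sums are asymptotically $N(0,1)$ (McLeish 1974). This proves (c).
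\end{proof}

From now on game $B$ is fair. In view of part (a), we take $X_0$ to have distribution $\bm u$. The letters $c$ and $K$ denote positive constants that depend only on game $B$. A \textit{run} in a word is a maximal block of equal letters.

\section{Sequences of capital-dependent games}

We first reduce $\E[S_n]$ to a recursion in the plane that involves only one parameter,
$$
\theta:=\det\bm P=p_0p_1p_2+q_0q_1q_2.
$$
By fairness, $\theta=2\sqrt{p_0q_0\,p_1q_1\,p_2q_2}\in(0,\frac14]$. Since $\bm P$ has trace 0, its characteristic polynomial is $(x-1)(x^2+x+\theta)$. The column vectors annihilated by $\bm\pi$ form an invariant complement to $\bm1$, and $\bm\zeta$ is one of them. Hence
$$
(\bm P^2+\bm P+\theta\bm I)\bm\zeta=\bm0.
$$
With indices modulo 3, we also have
\begin{equation}\label{Pzeta}
(\bm P\bm\zeta)_i=\tfrac12(\zeta_{i+1}+\zeta_{i-1})+\tfrac12\zeta_i(\zeta_{i+1}-\zeta_{i-1}),
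\end{equation}
and averaging over $i$ gives $\bm u\bm P\bm\zeta=\Delta$. It follows that the vector
$$
\bm f:=\frac{3}{2(2+\theta)}\,(3\Delta\bm1-2\bm\zeta-\bm P\bm\zeta)
$$
satisfies
\begin{equation}\label{f}
\bm u\bm f=0,\quad \bm P\bm f-\bm f=\tfrac32\bm\zeta,\quad \bm u\bm P\bm f=\tfrac32\Delta,\quad
(\bm P^2+\bm P+\theta\bm I)\bm f=\tfrac92\Delta\bm1.
\end{equation}

Put $(x_0,y_0):=(0,\frac13)$, and obtain $(x_n,y_n)$ from $(x_{n-1},y_{n-1})$ by the map named by $C_n$:
\begin{equation}\label{xy}
A:(x,y)\mapsto\Big(-\frac x2,\,\frac{1-y}2\Big),\qquad B:(x,y)\mapsto(y,\,1-y-\theta x).
\end{equation}
Let $\bm\nu_n$ be the distribution of $X_n$. Game $A$ sends a distribution $\bm\nu$ to $(3\bm u-\bm\nu)/2$, and game $B$ sends it to $\bm\nu\bm P$. So (\ref{f}) and induction give $\bm\nu_n\bm f=\frac92\Delta x_n$ and $\bm\nu_n\bm P\bm f=\frac92\Delta y_n$. We deduce that
\begin{equation}\label{mean-cap}
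\E[S_n]=\tfrac92\Delta\,\big(T_n+\tfrac23x_n\big),\qquad\text{where}\quad T_n:=\sum_{j\le n:\;C_j=A}x_{j-1}.
\end{equation}
Indeed, both sides vanish at $n=0$, and neither changes when $C_n=A$. When $C_n=B$, both increase by $\bm\nu_{n-1}\bm\zeta=3\Delta(y_{n-1}-x_{n-1})$.

Formula (\ref{mean-cap}) credits the profit to the plays of game $A$. Its advantage is that each run of $A$s will turn out to contribute a nonnegative amount to $T_n$. Let $L_n$ be the number of runs of length at least two in $C_1\cdots C_n$.

\begin{theorem}\label{cap}
Let $B$ be a fair capital-dependent game. If $\Delta=0$, then $\E[S_n]=0$ for every sequence of games and every $n$. If $\Delta\ne0$, then
\begin{equation}\label{cap-bounds}
cL_n-K\le \E[S_n]/\Delta\le K(L_n+1)
\end{equation}
for every sequence of games and every $n$. In particular, $\mu_W=0$ if $W$ is equivalent to $A$, $B$, or $AB$, and $\mu_W$ has the sign of $\Delta$ for every other pattern $W$.
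\end{theorem}

Subtracting $\eps>0$ from every probability of heads makes $\mu_A$ and $\mu_B$ negative, by (\ref{muB}). Theorems \ref{limit} and \ref{cap} therefore give the paradox in its usual form.

\begin{corollary}\label{cap-cor}
Let $B$ be a fair capital-dependent game with $\Delta>0$. There is a $c>0$ with the following property. If $0<\eps<c\liminf_n L_n/n$ and $\eps$ is subtracted from every probability of heads, then $\mu_A<0$ and $\mu_B<0$, whereas $\liminf_n S_n/n>0$ a.s.
\end{corollary}

\begin{proof}[Proof of theorem]
The case $\Delta=0$ is clear from (\ref{mean-cap}). Since $0<\theta\le\frac14$, there are numbers $0<a\le\frac12\le b<1$ with $a+b=1$ and $ab=\theta$. In terms of $y$ and $z:=y+ax$, the maps (\ref{xy}) are
\begin{equation}\label{yz}
A:(y,z)\mapsto\Big(\frac{1-y}2,\,\frac{1-z}2\Big),\qquad B:(y,z)\mapsto(1-ay-bz,\,1-bz).
\end{equation}
Both preserve the unit square, which contains the initial point $(\frac13,\frac13)$. Thus $x_n=y_{n-1}\in[0,1]$ whenever $C_n=B$, and for all $n$,
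\begin{equation}\label{range}
-\tfrac12\le x_n\le1,\qquad 0\le y_n\le1.
\end{equation}

Cut the word $C_1\cdots C_n$ in the middle of each occurrence of $BA$. The last piece has at most two runs. We call the other pieces \textit{segments}. Each has the form $A^rB^s$ with $s\ge1$, and $r\ge1$ except possibly in the first. The \textit{value} of a segment that ends at time $j$ is $x_j=y_{j-1}\in[0,1]$. If this segment is followed by a run of $k$ letters $A$, that run contributes $\frac23(1-(-\frac12)^k)x_j\in[\frac12x_j,x_j]$ to $T_n$. An initial run of $A$s contributes 0. So the sum $U$ of the values satisfies
\begin{equation}\label{TU}
U/2\le T_n\le U.
\end{equation}
Call a segment \textit{long} if $r\ge2$ or $s\ge2$. The number $\Lambda$ of long segments satisfies $(L_n-2)/2\le\Lambda\le L_n$.

We first bound $U$ from above. After an $A$ we have $y,z\le\frac12$. A play of $B$ followed by a play of $A$ sends $(y,z)$ to $\frac12(ay+bz,\,bz)$, and so multiplies $\max(y,z)$ by at most $\frac12$. A string of consecutive segments equal to $AB$ therefore has total value at most $\frac12+\frac14+\cdots=1$. There are at most $\Lambda+1$ maximal strings of this kind and at most $\Lambda+1$ other segments. Hence $U\le2\Lambda+2$.

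For the lower bound, we read off four facts from (\ref{yz}).
\begin{itemize}
\item[(i)] After $AA$ we have $y,z\ge\frac14$.
\item[(ii)] After $B$ we have $z\ge a\ge\theta$.
\item[(iii)] After $BB$ we have $y,z\le1-ab$, so after $BBA$ we have $y,z\ge\theta/2$.
\item[(iv)] If two plays of $B$ send $(y,z)$ to $(y',z')$ and then to $(y'',z'')$, then $y''\ge b(1-z')=b^2z\ge z/4$.
\end{itemize}
Call a segment \textit{good} if its run of $B$s is immediately preceded by $AA$ or $BBA$. By (i) and (iii), that run starts from a point with $\theta/2\le y,z\le\frac12$. The value of the segment is the $y$-coordinate after $s-1$ plays of $B$. It is at least $\theta/2$ if $s=1$, at least $\frac12$ if $s=2$, and at least $\theta/8$ if $s\ge3$, by (ii) and (iv). A segment with $r\ge2$ is good, and so is the successor, if there is one, of a segment with $s\ge2$. Thus at least $(\Lambda-1)/2$ segments are good, and $U\ge\theta(\Lambda-1)/16$.

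These bounds, with (\ref{mean-cap}), (\ref{range}), and (\ref{TU}), prove (\ref{cap-bounds}). For a periodic sequence, $L_n$ is bounded if the sequence is constant or alternating, and it grows linearly otherwise. This gives the last assertion.
\end{proof}

For example, the fixed point of the maps (\ref{xy}) applied in the order $ABB$ has $x=(4-2\theta)/(6-4\theta+\theta^2)$, and $\mu_{ABB}=\frac32\Delta x$. The game (\ref{orig-cap}) has $\Delta=1/15$ and $\theta=9/80$, which gives the known value $2416/35601$.

\section{Sequences of history-dependent games}

In this model the distribution of the state after a play of game $A$ is described by a single number. We begin by computing the profit from a run of $B$s as a function of that number.

By fairness we may put $t:=p_0/q_2=q_3/p_1$. Let
$$
\tau:=\frac{t-1}{t+1},\qquad \alpha:=p_2-p_0,\qquad \beta:=p_3-p_1.
$$
One checks that $\bm\pi=\frac14(1-\tau,1+\tau,1+\tau,1-\tau)$. Moreover, $\beta-\alpha=(t+1)(q_2-p_1)$ and $2\Delta=p_0+p_1-q_2-q_3=(t-1)(q_2-p_1)$, so
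\begin{equation}\label{Delta-hist}
\Delta=\tau(\beta-\alpha)/2.
\end{equation}
Let $\bm e_0,\ldots,\bm e_3$ be the unit row vectors, and let $\bm w:=(0,1,0,1)^\T$ indicate that the latest result is a win. Then $\bm\pi\bm w=\frac12$ and
\begin{equation}\label{rows}
(\bm e_2-\bm e_0)\bm P=\alpha(\bm e_1-\bm e_0),\qquad(\bm e_3-\bm e_1)\bm P=\beta(\bm e_3-\bm e_2).
\end{equation}
For $s\ge0$ define
$$
a_s:=(\bm e_1-\bm e_0)\bm P^s\bm w,\quad b_s:=(\bm e_3-\bm e_2)\bm P^s\bm w,\quad
\ell_s:=1-\bm e_2\bm P^s\bm w,\quad h_s:=(\bm P^{s+1})_{20}.
$$
The first two sequences lie in $[-1,1]$ and tend to 0 geometrically. The last two consist of probabilities.

If the latest result has mean $\tau m$ and game $A$ is played, the new state has distribution
\begin{align*}
\bm\nu(m)&:=\tfrac14(1-\tau m,\,1-\tau m,\,1+\tau m,\,1+\tau m)\\
&\phantom{:}=\bm\pi+\tfrac\tau4\big[(1+m)(\bm e_3-\bm e_1)-(1-m)(\bm e_2-\bm e_0)\big].
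\end{align*}
After $s$ further plays of game $B$, the latest result has mean $2\bm\nu(m)\bm P^s\bm w-1=\tau g_s(m)$, where $g_0(m):=0$ and, by (\ref{rows}),
\begin{equation}\label{g}
g_s(m):=\frac{1+m}2\,\beta b_{s-1}-\frac{1-m}2\,\alpha a_{s-1},\qquad s\ge1.
\end{equation}
The expected profit from these $s$ plays is $\tau G_s(m)$, where $G_s:=g_0+\cdots+g_s$. Notice that
\begin{equation}\label{chi}
|g_s(m)|\le\chi:=\max(|\alpha|,|\beta|)<1\qquad\text{if }|m|\le1.
\end{equation}
Now write $C_1\cdots C_n=B^{s_1}AB^{s_2}A\cdots AB^{s_k}$ with all $s_j\ge0$. Since $\bm u=\bm\nu(0)$, we have
\begin{equation}\label{mean-hist}
\E[S_n]=\tau\sum_{j=1}^kG_{s_j}(m_{j-1}),\qquad\text{where}\quad m_0:=0,\quad m_j:=g_{s_j}(m_{j-1}).
\end{equation}

The terms of this sum can have either sign. We will control them by means of the identity
\begin{equation}\label{key}
G_s(m)-p_3G_{s-1}(m)=\beta m\,\ell_{s-1}+\frac{(1-m)(\beta-\alpha)}{2q_2}\,h_{s-1},\qquad s\ge1.
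\end{equation}
To derive it, note that $a_0=b_0=\ell_0=1$ and $h_0=q_2$, and that for $s\ge1$,
$$
b_s-a_s=\beta b_{s-1}-\alpha a_{s-1},\qquad b_s=p_3b_{s-1}+\ell_s-\ell_{s-1},\qquad h_s=\alpha h_{s-1}+q_2\ell_s.
$$
The first relation comes from (\ref{rows}) and the second from $\bm e_3\bm P=\bm e_2+p_3(\bm e_3-\bm e_2)$. The third comes from $h_s=q_0(\bm P^s)_{20}+q_2(\bm P^s)_{22}$ and $\ell_s=(\bm P^s)_{20}+(\bm P^s)_{22}$. In terms of the generating functions $a(z):=\sum_{s\ge0}a_sz^s$, and so on, they read
\begin{gather*}
(1-\alpha z)a(z)=(1-\beta z)b(z),\qquad(1-p_3z)b(z)=(1-z)\ell(z),\\
(1-\alpha z)h(z)=q_2\ell(z).
\end{gather*}
The first of these gives $\beta b(z)-\alpha a(z)=(\beta-\alpha)b(z)/(1-\alpha z)$. Therefore
\begin{align*}
\sum_{s\ge1}[G_s(m)-p_3G_{s-1}(m)]z^{s-1}
&=\frac{1-p_3z}{1-z}\Big[\beta m\,b(z)+\frac{1-m}2\big(\beta b(z)-\alpha a(z)\big)\Big]\\
&=\beta m\,\ell(z)+\frac{(1-m)(\beta-\alpha)}{2q_2}\,h(z),
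\end{align*}
which is (\ref{key}).

Let $R_n$ be the number of runs of the letter $B$ in $C_1\cdots C_n$.

\begin{theorem}\label{hist}
Let $B$ be a fair history-dependent game. If $\Delta=0$, then $\E[S_n]=0$ for every sequence of games and every $n$. If $\Delta\ne0$, then
\begin{equation}\label{hist-bounds}
cR_n\le\E[S_n]/\Delta\le KR_n
\end{equation}
for every sequence of games and every $n$. In particular, $\mu_W$ has the sign of $\Delta$ for every pattern $W$ that contains both letters.
\end{theorem}

By (\ref{Delta-special}), the conjecture of Ethier and Lee (2009) is the case $p_1=p_2$ and $W=A^rB^s$. As in Section 3, we may also bias the coins.

\begin{corollary}\label{hist-cor}
Corollary \ref{cap-cor} holds for fair history-dependent games with $R_n$ in place of $L_n$. In particular, for the games (\ref{kappa}) with $\kappa<\lambda<1$ or $\kappa>\lambda>1$, every pattern containing both letters exhibits Parrondo's paradox for all sufficiently small $\eps>0$.
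\end{corollary}

\begin{proof}[Proof of theorem]
Interchanging wins and losses replaces $(p_0,p_1,p_2,p_3)$ by $(q_3,q_2,q_1,q_0)$. This preserves $\tau$, interchanges $\alpha$ and $\beta$, and changes the signs of $\Delta$ and $\E[S_n]$. We may therefore assume that $\beta\ge\alpha$.

Each $h_s$ is positive and $h_s\to\pi_0>0$, so $h_*:=\inf_sh_s>0$. Put
$$
\delta:=\frac{(1-\chi)h_*}{2q_2}\,(\beta-\alpha)\ge0,\qquad \varphi(m):=\frac{\min(0,\beta m)}{q_3}\le0.
$$
We claim that
\begin{equation}\label{potential}
G_s(m)+\varphi(g_s(m))-\varphi(m)\ge q_1\delta,\qquad s\ge1,\quad|m|\le\chi.
\end{equation}
Fix $m$ and let $Z_s:=G_s(m)-\varphi(m)$, so that $Z_0\ge0$. Since $0\le\ell_{s-1}\le1$, we have $\beta m\ell_{s-1}\ge q_3\varphi(m)$. Hence (\ref{key}) yields
$$
Z_s\ge p_3Z_{s-1}+\delta,\qquad s\ge1.
$$
By induction, $Z_s\ge\delta$ for all $s\ge1$. Using $q_3+\beta=q_1$ and $q_1p_3-\beta=p_1q_3$, we also get
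$$
q_3Z_s+\beta g_s(m)=q_1Z_s-\beta Z_{s-1}\ge p_1q_3Z_{s-1}+q_1\delta\ge q_1\delta.
$$
The left side of (\ref{potential}) is the smaller of $Z_s$ and $Z_s+\beta g_s(m)/q_3$, so the claim follows.

For $s=0$ the left side of (\ref{potential}) is $-\varphi(m)\ge0$. By (\ref{chi}), every $m_j$ in (\ref{mean-hist}) satisfies $|m_j|\le\chi$, and exactly $R_n$ of the $s_j$ are positive. Summing over $j$, we obtain
\begin{equation}\label{telescope}
\sum_{j=1}^kG_{s_j}(m_{j-1})\ge q_1\delta R_n+\varphi(0)-\varphi(m_k)\ge q_1\delta R_n.
\end{equation}
If $\Delta\ne0$, then (\ref{Delta-hist}), (\ref{mean-hist}), and (\ref{telescope}) give the lower bound in (\ref{hist-bounds}), with $c=(1-\chi)h_*q_1/q_2$. The upper bound holds because $G_0=0$ and $|G_s(m)|\le\sum_{j\ge0}(|a_j|+|b_j|)<\infty$ for $|m|\le1$.

Finally, let $\Delta=0$. If $\tau=0$, then $\E[S_n]=0$ by (\ref{mean-hist}). Otherwise $\alpha=\beta$, and (\ref{telescope}) applies both before and after wins and losses are interchanged. Thus $\E[S_n]/\tau$ is both nonnegative and nonpositive.
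\end{proof}

\begin{remark}
The constants in Theorems \ref{cap} and \ref{hist} do not depend on the sequence. By conditioning, the theorems apply to any random sequence of games that is independent of the initial state and the tosses, with $\E[L_n]$ and $\E[R_n]$ in place of $L_n$ and $R_n$. This includes random mixtures and Markovian switching.
\end{remark}

The simplest case is $W=AB$. By (\ref{g}),
\begin{equation}\label{g1}
g_1(m)=\tfrac12(\beta-\alpha)+\tfrac12(\alpha+\beta)m,
\end{equation}
and the fixed point of this map gives $\mu_{AB}=\Delta/(2-\alpha-\beta)$. The game (\ref{orig-hist}) has $\Delta=1/20$ and $\alpha+\beta=-1/5$, which gives the known value $1/44$.

\section{Optimal patterns of games}

We return to the capital-dependent games and the notation of Section 3. Following Dinis (2008), we regard the choice of a sequence as a deterministic control problem for the distribution of the state. In place of numerical backward induction, we exhibit an exact solution of Bellman's inequality.

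Put
$$
N:=20-12\theta+\theta^3,\qquad\Gamma:=\tfrac15(24-4\theta-2\theta^2),\qquad\gamma:=\Gamma/N.
$$
Let $\Omega$ be the set of points that can be reached from $(0,\frac13)$ by the maps (\ref{xy}). For a function $\psi$ on $\Omega$ define
\begin{align*}
(\cA\psi)(x,y)&:=x-\gamma+\psi\big(-x/2,\,(1-y)/2\big),\\
(\cB\psi)(x,y)&:=-\gamma+\psi(y,\,1-y-\theta x).
\end{align*}
These operators are monotone, and they commute with maxima and with the addition of constants. If $\cC_j$ is the operator named by $C_j$, then
\begin{equation}\label{iterate}
T_n-n\gamma+\psi(x_n,y_n)=(\cC_1\cdots\cC_n\psi)(x_0,y_0).
\end{equation}
Write $\langle k,l,m\rangle$ for the affine function $(kx+ly+m)/N$. Then
\begin{equation}\label{rules}
\begin{split}
\cA\langle k,l,m\rangle&=\langle N-k/2,\;-l/2,\;m+l/2-\Gamma\rangle,\\
\cB\langle k,l,m\rangle&=\langle-\theta l,\;k-l,\;m+l-\Gamma\rangle.
\end{split}
\end{equation}
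It follows that the five functions
\begin{align*}
\psi_1&:=\langle20-6\theta-2\theta^2,\;-4-2\theta,\;0\rangle,\\
\psi_2&:=\langle-12\theta+4\theta^2+2\theta^3,\;8+4\theta,\;20-6\theta-2\theta^2-4\Gamma\rangle,\\
\psi_3&:=\langle20-2\theta^2,\;12-4\theta-2\theta^2,\;8-2\theta-3\Gamma\rangle,\\
\psi_4&:=\langle-24\theta+4\theta^2+2\theta^3,\;-24+8\theta+4\theta^2,\;20-6\theta-2\theta^2-2\Gamma\rangle,\\
\psi_5&:=\langle4\theta+2\theta^2,\;24-4\theta-2\theta^2,\;-4-2\theta-\Gamma\rangle
\end{align*}
form a cycle that spells $ABABB$:
\begin{equation}\label{cycle}
\psi_1=\cA\psi_2,\quad\psi_2=\cB\psi_3,\quad\psi_3=\cA\psi_4,\quad\psi_4=\cB\psi_5,\quad\psi_5=\cB\psi_1.
\end{equation}

\begin{theorem}\label{best}
Let $B$ be a fair capital-dependent game with $\Delta\ne0$. Then $\E[S_n]/\Delta\le\frac92\gamma n+K$ for every sequence of games and every $n$. Every pattern $W$ satisfies
$$
0\le\frac{\mu_W}\Delta\le\frac92\gamma=\frac{9(12-2\theta-\theta^2)}{5(20-12\theta+\theta^3)},
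$$
and the upper bound is attained if and only if $W$ is equivalent to $ABABB$.
\end{theorem}

\begin{proof}
The lower bound is in Theorem \ref{cap}. Let $\phi:=\max_i\psi_i$. Five of the ten functions $\cA\psi_i$, $\cB\psi_i$ appear in (\ref{cycle}). We claim that there is a $\delta>0$ such that the other five are at most $\phi-\delta$ on $\Omega$.

By (\ref{rules}), every affine $\psi$ satisfies
$$
\cA^2\psi=\tfrac12(\psi+\cA\psi)-\tfrac32\gamma,\qquad \cB^3\psi=\theta\psi+(1-\theta)\cB\psi-(2+\theta)\gamma.
$$
This settles three cases:
\begin{gather*}
\cA\psi_1=\tfrac12(\psi_1+\psi_2)-\tfrac32\gamma,\qquad \cA\psi_3=\tfrac12(\psi_3+\psi_4)-\tfrac32\gamma,\\
\cB\psi_4=\theta\psi_1+(1-\theta)\psi_5-(2+\theta)\gamma.
\end{gather*}
Next,
$$
\psi_1-\cA\psi_5=\big\langle8\theta-\theta^2-\theta^3,\;8-4\theta-\theta^2,\;\tfrac15(8+12\theta+\theta^2)\big\rangle.
$$
Since $x\ge-\frac12$ and $y\ge0$ on $\Omega$ by (\ref{range}), this is at least $8(1-\theta)/(5N)>0$. The last function is
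$$
\cB\psi_2=\langle-8\theta-4\theta^2,\;-8-16\theta+4\theta^2+2\theta^3,\;4+2\theta\rangle.
$$
We compare it with
$$
\bar\psi:=\frac\theta{2+\theta}\,(\psi_1-\psi_2)+\frac{1-\theta}2\,\psi_2+\frac{1+\theta}2\,\psi_4,
$$
which is a convex combination of $\psi_1,\psi_2,\psi_4$ because $\theta\le\frac14$. The first two entries of $\psi_1-\psi_2$ are $(2+\theta)(10-2\theta-2\theta^2)$ and $-6(2+\theta)$. From this one finds that $\bar\psi$ and $\cB\psi_2$ have the same first two entries. The third entry of $\bar\psi$ is
$$
\frac2{2+\theta}\cdot\frac{4-14\theta-2\theta^2}5+(1+\theta)\Gamma.
$$
Its first term is positive and $\Gamma>4$, so it exceeds $4+2\theta$. Thus $\bar\psi-\cB\psi_2$ is a positive constant, and the claim is proved.

Consequently $\cA\phi\le\phi$ and $\cB\phi\le\phi$. Since $\phi$ is bounded on $\Omega$, (\ref{iterate}) gives $T_n\le n\gamma+K$, and the upper bounds follow from (\ref{mean-cap}). For the pattern $ABABB$, (\ref{cycle}) and (\ref{iterate}) with $\psi=\psi_1$ show that $T_{5j}-5j\gamma$ is bounded, so equality holds.

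Now let $W$ have length $d$ and not be equivalent to $ABABB$. The word $W^5=C_1\cdots C_{5d}$ does not occur in $ABABB\,ABABB\cdots$, for otherwise it would be the $d$th power of a cyclic shift of $ABABB$. So if we apply $\cC_{5d},\ldots,\cC_1$ in turn to any $\psi_i$, at some stage we leave the cycle (\ref{cycle}). By the claim, $\cC_1\cdots\cC_{5d}\,\phi\le\phi-\delta$. Iterating in (\ref{iterate}) gives $\lim_nT_n/n\le\gamma-\delta/(5d)$.
\end{proof}

For (\ref{orig-cap}) the maximum of $\mu_W$ is $3613392/47747645$, and for (\ref{rho}) it tends to $9/25$ as $\rho\to0$. Both numbers agree with the values of $\mu_{ABABB}$ in Ethier and Lee (2019).

For history-dependent games we identify the best pattern only for the original parameters.

\begin{theorem}\label{best-hist}
For the game (\ref{orig-hist}), every pattern $W$ satisfies $\mu_W\le1/44$, with equality if and only if $W$ is equivalent to $AB$.
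\end{theorem}

\begin{proof}
Regard $X_0$ as produced by two plays $C_{-1}=C_0=A$, and put $\omega_n:=\E[\xi_n]/\Delta=20\,\E[\xi_n]$. Then
$$
\omega_n=\begin{cases}0&\text{if $C_n=A$},\\
1-0.1\,\omega_{n-2}&\text{if $C_{n-1}C_n=AB$},\\
-0.2\,\omega_{n-1}-0.0825\,\omega_{n-2}+0.2925\,\omega_{n-3}&\text{if $C_{n-1}C_n=BB$},\end{cases}
$$
where the decimals are exact. The second line is (\ref{g1}). For the third, the characteristic polynomial of $\bm P$ is $(x-1)Q(x)$ with $Q(x)=x^3+0.2x^2+0.0825x-0.2925$. The vector $\bm v:=(-1,-1,1,1)^\T$ gives the older of the two recorded results. It satisfies $\bm\pi\bm v=0$, hence $Q(\bm P)\bm v=\bm0$. Multiplying on the left by the distribution of $X_{n-2}$ gives the third line.

By induction, $-0.7\le\omega_n\le1.1$ for all $n$. Consider $\omega_n+0.1\,\omega_{n-1}$. If $C_n=A$, it is at most $0.11$. If $C_{n-1}C_n=BB$, it is at most $(0.1825)(0.7)+(0.2925)(1.1)<0.45$. Its two values at an occurrence of $AB$ add up to exactly 1. Its long-run average, which is $22\mu_W$, is therefore at most $\frac12$. Equality holds if and only if every play in the period belongs to an occurrence of $AB$.
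\end{proof}

The best history-dependent pattern varies with the parameters. In the family (\ref{kappa}) with $\lambda=2$, the formulas in Section 7 of Ethier and Lee (2009) give $\mu_{ABB}/\mu_{AB}\to40/39$ as $\kappa\to\infty$. Together with Theorem \ref{best-hist}, this shows that no single pattern is best for all history-dependent games with $\Delta>0$.

\section{How far does the sign rule extend?}

The average bias $\Delta$ makes sense for any length of memory and any modulus, so one may ask whether the sign rule persists. The following examples show that it does not.

First, let game $B$ remember three results, and let the conditional mean of $\xi_n$ given the past be
$$
\tfrac14(\xi_{n-1}+\xi_{n-1}\xi_{n-2}-\xi_{n-2}\xi_{n-3}).
$$
In the stationary regime the two products have the same mean. Thus $\mu_B=\mu_B/4$, and the game is fair. Also $\Delta=0$. Three plays of game $A$ make the state uniform, and the next two plays of game $B$ then have means $0$ and $1/16$. So $\mu_{AAAB}=0$ but $\mu_{AAABB}=1/80$.

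For a general modulus $M$, the analogue of (\ref{rho}) is Pyke's (2003) family, in which $p_0=\rho^{M-1}/(1+\rho^{M-1})$ and $p_i=1/(1+\rho)$ for $i\ne0$. When $M=4$ and $\rho<1$, Ethier and Lee (2019) showed that $ABBB$ wins or loses according to the parity of the initial capital.

Parity is not the only obstacle. Take $M=5$ and $\bm\zeta=(a,-a,b,-b,0)^\T$ with $0<b<a<1$. Then $\prod_ip_i=\prod_iq_i$, so the game is fair, and $\Delta=0$. From (\ref{Pzeta}), now with indices modulo 5, we get $\bm u\bm P\bm\zeta=0$ and
$$
\bm u\bm P^2\bm\zeta=-\frac1{20}\sum_i\zeta_i(\zeta_{i+1}-\zeta_{i-1})^2=-\frac3{20}\,ab(a-b)<0.
$$
This is the limit of $(r+3)\mu_{A^rB^3}$ as $r\to\infty$, since long runs of game $A$ make the state nearly uniform. Hence $A^rB^3$ loses for all large $r$.

The last example lies outside Pyke's family. We have not been able to decide whether the sign rule holds within that family for odd $M\ge5$.

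\end{document}
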